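\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{tikz,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\dsq}{\boldsymbol{d}}
\newcommand{\Gnd}{\mathcal{G}_{n,\dsq}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Nb}{\mathrm{N}}
\newcommand{\sm}{\setminus}
\newcommand{\ds}{$\triangle$-switch}
\newcommand{\dsp}{$\triangle^+$-switch}

\tikzset{vx/.style={circle,draw,fill=black,inner sep=0pt,minimum size=3.5pt},
         del/.style={line width=1.8pt}}

\title{A short proof of irreducibility and rapid mixing\\ for triangle switches}
\author{Claude}
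\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A switch exchanges two edges of a graph for two others without changing any
degree. It is a triangle switch if the set of triangles changes. Cooper, Dyer
and Greenhill showed that, when the minimum degree is at least~3, five triangle
switches are enough to carry out any switch. They deduced that the triangle
switch chain is irreducible, and that a Metropolis version of it inherits rapid
mixing from the switch chain when the activity is small.

We give a short proof of these results. The simulation is organised around a
connectivity question in the subgraph which the switch leaves untouched, and it
has three cases in place of twelve. Rapid mixing then follows from a single
comparison, which uses only the length of the simulation.
\end{abstract}

\section{Introduction}\label{sec:intro}

A standard way to sample a graph with prescribed degrees is to start from any
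such graph and apply random switches. The resulting \emph{switch chain} has the
uniform distribution as its limit. It is known to mix rapidly for regular
sequences~\cite{CDG07}, for sequences with small maximum degree~\cite{GS} and
for P-stable families~\cite{EGMMSS}. Greenhill~\cite{Greenhill} surveys the
area. A recent preprint~\cite{OpenAI} gives a polynomial bound for all degree
sequences.

Uniformly random sparse graphs have few triangles, which makes them poor models
of social networks. For this reason Cooper, Dyer and Greenhill~\cite{CDG19}
introduced the \emph{triangle switch}, or \ds: a switch which creates or destroys
a triangle. They showed that \ds es connect the cubic graphs on a given vertex
set, and later did the same for $d$-regular graphs with $d\geq3$~\cite{CDG21}.

In~\cite{CDG} they treated every degree sequence with minimum degree at
least~3. The central result there is that any switch can be simulated by at most
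five \ds es. This gives irreducibility, and it also transfers rapid mixing from
the switch chain to a chain of \ds es which favours graphs with more triangles.
The simulation in~\cite{CDG} has nine cases, or twelve counting the lettered
subcases, and relies on a three-case lemma for planting a triangle. The mixing
proof then revisits each case to count the simulation paths through a given
transition.

Here we prove the same theorems with much less case analysis. Delete the two
edges which are to be switched, and ask whether the remaining graph still has a
path between the two diagonals of the switch. If it does, then the first three
edges of a shortest such path show where to plant a triangle, and minimality
supplies the non-edges that this requires. If it does not, then we plant a
triangle in one component, and the non-edges needed to use it are supplied by
the absence of edges between components. Only one configuration, in which both
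diagonals are edges, has to be treated separately.

The individual moves in our proof are not new. The idea of planting a triangle
and later removing it is from~\cite{CDG}. Our Lemma~\ref{lem:two} is Case~(IV)
of that paper, and our Lemma~\ref{lem:three} is a more general form of its
Case~(IXa). The planting moves occur in its Lemma~2.2 and Case~(IXc), and
related moves appear in~\cite{CDG21}. The new part is the way the moves are
selected, which removes the need to classify the short cycles near the switch.
Shortest paths were used earlier to simulate switches by flips~\cite{CDGH}.

For the mixing time we combine the comparison method of Diaconis and
Saloff-Coste~\cite{DSC} with the bounded change of measure argument of Holley
and Stroock~\cite{HS}. It is a familiar fact that simulation paths of bounded
length have polynomial congestion; see for example~\cite[Section~5.2]{KL}.

\subsection{Notation and definitions}\label{sec:notation}

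All graphs are simple and have vertex set $[n]=\{1,\ldots,n\}$, and $\Nb(v)$ is
the neighbourhood of~$v$. Let $\dsq=(d_1,\ldots,d_n)$ be a graphical sequence
with $d_1\geq\cdots\geq d_n\geq3$, and let $\Gnd$ be the set of graphs with
degree sequence $\dsq$. We write $t(G)$ for the number of triangles in $G$, and
put
\[ M=\sum_{i=1}^n d_i,\qquad M_2=\sum_{i=1}^n d_i(d_i-1),\qquad
   \mu(\dsq)=\frac{M_2^3}{6M^3}. \]
Logarithms are natural.

Suppose that $a,b,c,d$ are distinct vertices, that $ab,cd$ are edges and that
$ad,bc$ are non-edges. The \emph{switch} $ab,cd\to ad,bc$ deletes the first two
pairs and inserts the other two. We call these four pairs the \emph{sides} of
the switch, and we call $ac$ and $bd$ its \emph{diagonals}. The diagonals may or
may not be edges. Any two graphs in $\Gnd$ are joined by a sequence of switches;
this is classical, see~\cite[Theorem~1.3.33]{West}.

A \emph{\ds} is a switch which changes the set of triangles. The reverse of a
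\ds\ is therefore a \ds. Equivalently,
\begin{equation}\label{eq:criterion}
\begin{minipage}{0.8\textwidth}
a switch is a \ds\ if and only if the two ends of some side have a common
neighbour outside $\{a,b,c,d\}$.
\end{minipage}
\end{equation}
Indeed, such a neighbour gives a triangle which is present in just one of the
two graphs. Conversely, a triangle which is created or destroyed contains a
side. Its third vertex is outside $\{a,b,c,d\}$, since in both graphs these four
vertices induce a subgraph of a 4-cycle.

If $v_1v_2v_3v_4v_5$ is a path and $v_2v_4$, $v_1v_5$ are non-edges, then the
switch
\[ v_1v_2,\ v_4v_5\ \to\ v_2v_4,\ v_1v_5 \]
creates the triangle $v_2v_3v_4$. We call it the \emph{\dsp\ along} the path.

\subsection{Markov chains}\label{sec:chain}

The chains are those of~\cite{CDG}. Given an \emph{activity} $\lambda>0$, assign
to $G\in\Gnd$ the weight
\[ W(G)=\lambda^{\min\{t(G),\nu\}},\qquad\text{where } \nu=\log n/\log\log n. \]
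From the state $G$, the \emph{modified Metropolis \ds\ chain} makes the
following step.
\begin{enumerate}
\item Pick a pair $F$ of disjoint edges of $G$, and then one of the three
perfect matchings $F'$ of their ends, both uniformly at random.
\item If $F\to F'$ is a \ds, with result $H$, then move to $H$ with probability
$\min\{1,W(H)/W(G)\}$. In every other event remain at $G$.
\end{enumerate}
The \emph{modified Metropolis switch chain} is defined in the same way, except
that step~2 allows every switch. With $\lambda=1$ it is the \emph{switch chain}.

Every graph in $\Gnd$ has the same number $r=\binom{M/2}{2}-M_2/2$ of pairs of
disjoint edges. Let $Z=\sum_{G\in\Gnd}W(G)$ and $\pi(G)=W(G)/Z$. If $P$ is the
transition matrix of one of these chains, and the chain allows a move from $G$
to $H\neq G$, then
\begin{equation}\label{eq:balance}
 \pi(G)P(G,H)=\frac{\min\{W(G),W(H)\}}{3rZ}.
\end{equation}
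So the chains are reversible with respect to $\pi$. The choice $F'=F$ gives
$P(G,G)\geq1/3$, so they are also aperiodic.

\subsection{Our results}\label{sec:results}

We give new proofs of the following two theorems of Cooper, Dyer and Greenhill.
The first is~\cite[Theorem~1.2]{CDG}.

\begin{thm}\label{thm:irreducible}
For every graphical sequence $\dsq$ with minimum degree at least~$3$, and every
$\lambda>0$, the modified Metropolis \ds\ chain is irreducible on $\Gnd$.
\end{thm}

The second combines Theorems~1.1 and~1.3 of~\cite{CDG}.

\begin{thm}\label{thm:rapid}
Let $\mathcal D$ be a family of graphical sequences with minimum degree at
least~$3$, on which the switch chain is rapidly mixing. Let
$\lambda=\lambda(n)\geq1$ and $\alpha\in(0,1)$ be such that
$\lambda\mu(\dsq)\leq\log^\alpha n$ whenever $\dsq\in\mathcal D$ has
sufficiently large length $n$. Then the modified Metropolis switch chain and the
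modified Metropolis \ds\ chain are both rapidly mixing on $\mathcal D$.
\end{thm}

Section~\ref{sec:irreducible} proves the five-step simulation and deduces
Theorem~\ref{thm:irreducible}. Section~\ref{sec:rapid} proves an explicit
comparison of mixing times and deduces Theorem~\ref{thm:rapid}. Apart from
connectivity under switches, the only results we quote are the textbook facts in
Section~\ref{sec:background}. The Poisson approximation for $t(G)$
in~\cite[Section~4]{CDG} is a separate topic, which we do not revisit.

\subsection{Background on spectral gaps and mixing time}\label{sec:background}

Consider an irreducible, aperiodic, reversible chain with transition matrix $P$
and stationary distribution $\pi$, on a finite set with at least two elements.
Its \emph{mixing time} $\tau(\varepsilon)$ is the least number of steps after
which, from every initial state, the total variation distance from $\pi$ is at
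most $\varepsilon$. A chain is \emph{rapidly mixing} on a family of degree
sequences if $\tau(\varepsilon)$ is bounded throughout the family by one
polynomial in $n$ and $\log(1/\varepsilon)$.

Let $\gamma$ and $\gamma_*$ be the least values of $1-\theta$ and $1-|\theta|$,
respectively, over the eigenvalues $\theta\neq1$ of~$P$. We use two facts
from~\cite[Chapters~12 and~13]{LP}. First, the spectral gap $\gamma$ satisfies
\begin{equation}\label{eq:gap}
 \gamma=\min_{f}\frac{\cE(f)}{\Var_\pi(f)},\qquad\text{where }\
 \cE(f)=\sum_{\{x,y\}}\pi(x)P(x,y)\big(f(x)-f(y)\big)^2 .
\end{equation}
Here $f$ ranges over the non-constant real functions, and the sum is over
unordered pairs of states. Second, with $\pi_{\min}=\min_x\pi(x)$ and
$0<\varepsilon<1$,
\begin{equation}\label{eq:mixing}
 \Big(\frac1{\gamma_*}-1\Big)\log\frac1{2\varepsilon}\ \leq\ \tau(\varepsilon)\
 \leq\ \Big\lceil\frac1{\gamma_*}\log\frac1{\varepsilon\,\pi_{\min}}\Big\rceil .
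\end{equation}
For our chains $(3P-I)/2$ is a stochastic matrix. Hence every eigenvalue of $P$
is at least $-1/3$, and $\min\{\gamma,2/3\}\leq\gamma_*\leq\gamma$.

\section{Irreducibility}\label{sec:irreducible}

The aim of this section is the following result, which
is~\cite[Theorem~2.1]{CDG}.

\begin{thm}\label{thm:five}
Suppose that $d_n\geq3$. If $G,H\in\Gnd$ differ by a switch, then some sequence
of at most five \ds es leads from $G$ to $H$.
\end{thm}

Let the switch be $ab,cd\to ad,bc$, and put $Q=\{a,b,c,d\}$. Throughout this
section, ``side'' and ``diagonal'' refer to this switch. We work with the graph
of edges common to $G$ and~$H$.

Call a graph $K$ a \emph{base} if it contains no side and $K+ab+cd\in\Gnd$. Let
$\ell(K)$ be the least number of \ds es which lead from $K+ab+cd$ to $K+ad+bc$,
with $\ell(K)=\infty$ if there is no such sequence. We must show that
$\ell(K)\leq5$ for every base $K$. Since \ds es are reversible, $\ell(K)$ is
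unaffected if we rename the vertices of $Q$ by a symmetry of the 4-cycle $abcd$.

In a base, the vertices of $Q$ have degree at least~2 and all other vertices
have degree at least~3. Let $A,B,C,D$ be the sets of neighbours of $a,b,c,d$,
respectively, outside $Q$. These sets are non-empty, as the only possible edges
inside $Q$ are the diagonals. By~\eqref{eq:criterion},
\begin{equation}\label{eq:one}
 \ell(K)=1\quad\text{if $A\cup C$ meets $B\cup D$.}
\end{equation}

Our first lemma lets us alter the base, at the price of one step at each end of
the simulation.

\begin{lem}\label{lem:change}
Suppose that $K'$ is obtained from a base $K$ by a \ds\ which inserts no side.
Then $K'$ is a base and $\ell(K)\leq\ell(K')+2$.
\end{lem}

\begin{proof}
The graph $K'$ contains no side and has the same degrees as $K$, so it is a
base. As no side is inserted, the same switch takes $K+ab+cd$ to $K'+ab+cd$, and
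takes $K+ad+bc$ to $K'+ad+bc$. It is a \ds\ in both cases, because the common
neighbour in~\eqref{eq:criterion} survives the addition of edges.
\end{proof}

The next two lemmas show how to use a triangle near $Q$.

\begin{lem}\label{lem:two}
Let $K$ be a base and let $u\in A\sm C$. If the edge $au$ lies in a triangle of
$K$, or if $bd$ is an edge of $K$, then $\ell(K)\leq2$.
\end{lem}

\begin{proof}
Let $G=K+ab+cd$, $H=K+ad+bc$ and $J=K-au+cu+ab+ad$. The switch $au,cd\to ad,cu$
takes $G$ to $J$, and the switch $ab,cu\to au,bc$ takes $J$ to $H$. A triangle
of $K$ which contains $au$ is present in $G$ and $H$, but not in $J$. If $bd$ is
an edge, then the triangle $abd$ is present in $J$, but in neither $G$ nor $H$.
Either way, both switches change the set of triangles.
\end{proof}

\begin{lem}\label{lem:three}
Let $K$ be a base and let $u\in A$. Suppose that an edge $ux$ with $x\neq a$
lies in a triangle of $K$, and that some $v\in B$ is neither equal nor adjacent
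to $x$. Then $\ell(K)\leq3$.
\end{lem}

\begin{proof}
By~\eqref{eq:one} we may assume that $u\notin B$. Then $u,x,b,v$ are distinct
and $ub$, $xv$ are non-edges, so we can apply the switch $ux,bv\to ub,xv$ to $K$
(Figure~\ref{fig:moves}(a)). It destroys a triangle, and it inserts no side
because $u,v\notin Q$. In the resulting base $K'$, the vertex $u$ is adjacent to
both $a$ and $b$. So $\ell(K')=1$ by~\eqref{eq:one}, and Lemma~\ref{lem:change}
applies.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\begin{scope}
 \node[vx,label=below:$a$] (a) at (0,0) {};
 \node[vx,label=below left:$u$] (u) at (0,1) {};
 \node[vx,label=above:$x$] (x) at (0,2) {};
 \node[vx] (z) at (-0.8,1.5) {};
 \node[vx,label=below:$b$] (b) at (1.4,0) {};
 \node[vx,label=right:$v$] (v) at (1.4,1) {};
 \draw (a)--(u)--(z)--(x);
 \draw[del] (u)--(x) (b)--(v);
 \draw[dashed] (u)--(b) (x)--(v);
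 \node at (0.7,-1) {(a)};
\end{scope}
\begin{scope}[shift={(3.8,0)}]
 \node[vx,label=below:$a$] (a) at (0.7,0) {};
 \node[vx,label=left:$u$] (u) at (0,1) {};
 \node[vx,label=right:$w$] (w) at (1.4,1) {};
 \node[vx,label=above:$x$] (x) at (0,2) {};
 \node[vx,label=above:$y$] (y) at (1.4,2) {};
 \draw (u)--(a)--(w);
 \draw[del] (u)--(x) (w)--(y);
 \draw[dashed] (u)--(w) (x)--(y);
 \node at (0.7,-1) {(b)};
\end{scope}
\begin{scope}[shift={(7.4,0)}]
 \node[vx,label=below:$a$] (a) at (1,0) {};
 \node[vx,label=left:$u$] (u) at (0,1) {};
 \node[vx,label=right:$w$] (w) at (2,1) {};
 \node[vx,label=below:$x'$] (xx) at (1,1) {};
 \node[vx,label=above:$x$] (x) at (0,2) {};
 \node[vx,label=above:$y$] (y) at (2,2) {};
 \draw (w)--(a)--(u)--(x)--(y);
 \draw[del] (u)--(xx) (w)--(y);
 \draw[dashed] (u)--(y) (xx)--(w);
 \node at (1,-1) {(c)};
\end{scope}
\begin{scope}[shift={(12.2,0)}]
 \node[vx,label=below:$a$] (a) at (0,0) {};
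 \node[vx,label=left:$u$] (u) at (-0.7,1) {};
 \node[vx,label=above:$x$] (x) at (0,2) {};
 \node[vx,label=above:$y$] (y) at (1.3,2) {};
 \node[vx,label=below:$w$] (w) at (1.3,0) {};
 \draw (a)--(u)--(x);
 \draw[del] (a)--(w) (x)--(y);
 \draw[dashed] (a)--(x) (w)--(y);
 \node at (0.5,-1) {(d)};
\end{scope}
\end{tikzpicture}
\caption{The four \ds es which are applied to a base. Thick edges are deleted
and dashed pairs are inserted.}
\label{fig:moves}
\end{figure}

The last lemma provides a triangle when there is none.

\begin{lem}\label{lem:plant}
Let $au$ be an edge in a graph with minimum degree at least~$2$. Suppose that
$u$ has degree at least~$3$ and lies in no triangle. Then some \dsp\ along a
path through $u$ creates a triangle containing $u$ and does not delete $au$.
\end{lem}

\begin{proof}
Choose $w\in\Nb(a)\sm\{u\}$, and put $X=\Nb(u)\sm\{a\}$ and $Y=\Nb(w)\sm\{a\}$.
Then $|X|\geq2$ and $Y\neq\emptyset$. Since $u$ lies in no triangle, $X$ is an
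independent set and $uw$ is a non-edge. In particular $w\notin X$ and
$u\notin Y$.

If some $x\in X$ and $y\in Y$ are distinct and non-adjacent, use the path
$xuawy$ (Figure~\ref{fig:moves}(b)). Suppose that there is no such pair. Then
$X\cap Y=\emptyset$, since a vertex of $X\cap Y$ would form such a pair with any
other vertex of $X$. Take $y\in Y$ and distinct $x,x'\in X$. Now $xy$ is an
edge, while $uy$ and $x'w$ are non-edges, so we can use the path $x'uxyw$
(Figure~\ref{fig:moves}(c)).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $K$ be a base. By~\eqref{eq:one} we may assume that $A\cup C$ is disjoint
from $B\cup D$. At least one of the following cases holds.
\begin{itemize}
\item[(I)] \emph{Both diagonals are edges of $K$.}

Take $u\in A$. If $u\notin C$ then $\ell(K)\leq2$ by Lemma~\ref{lem:two}. If
$u\in C$ then the edge $uc$ lies in the triangle $auc$. No vertex of $B$ is
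equal or adjacent to $c$, so Lemma~\ref{lem:three} with $x=c$ gives
$\ell(K)\leq3$.

\item[(II)] \emph{Some diagonal is a non-edge, and $K$ has a path from
$\{a,c\}$ to $\{b,d\}$.}

By symmetry we may assume that $ac$ is a non-edge and that a shortest such path
starts at $a$. This path has length at least~3, because $K$ contains no side and
$A\cup C$ is disjoint from $B\cup D$. Let it begin $auxy$. Since $ac$ is a
non-edge, we can choose $w\in A\sm\{u\}$.

The vertices $w,u,x,y$ are at distances $1,1,2,3$ from the set $\{a,c\}$.
Therefore $wauxy$ is a path, the pairs $ax$, $cx$ and $wy$ are non-edges, and
$x\notin Q$. Apply the \dsp\ along $wauxy$ (Figure~\ref{fig:moves}(d)). It
inserts $ax$ and $wy$, which are not sides as $w,x\notin Q$. In the resulting
base $K'$, the edge $ax$ lies in the triangle $aux$, and $x$ is still not
adjacent to $c$. Lemma~\ref{lem:two}, applied to the vertex $x$, gives
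$\ell(K')\leq2$. Hence $\ell(K)\leq4$ by Lemma~\ref{lem:change}.

\item[(III)] \emph{$K$ has no path from $\{a,c\}$ to $\{b,d\}$.}

Let $U$ be the vertex set of the component of $K$ containing $a$, so that $U$
contains neither $b$ nor $d$ nor any vertex of $B$. Take $u\in A$. If $u$ lies
in a triangle, let $K'=K$. Otherwise let $K'$ be the result of the \dsp\ given
by Lemma~\ref{lem:plant}. This switch takes place inside $U$, so it inserts no
side.

In $K'$ we have $u\in A$, the vertex $u$ lies in a triangle, and no edge
leaves~$U$. The triangle has an edge $ux$ with $x\in U\sm\{a\}$, and no vertex
of $B$ is equal or adjacent to $x$. Lemma~\ref{lem:three} gives
$\ell(K')\leq3$. Hence $\ell(K)\leq5$ by Lemma~\ref{lem:change}.\qedhere
\end{itemize}
\end{proof}

Switches connect $\Gnd$, so Theorem~\ref{thm:five} shows that \ds es do too.
When $\lambda>0$, every \ds\ is a transition with positive probability. This
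proves Theorem~\ref{thm:irreducible}.

\begin{rem}
In Case~(III), the edges $ab$ and $cd$ form an edge cut of $G$. So four \ds es
suffice whenever $G$ is 3-edge-connected.
\end{rem}

\section{Rapid mixing of the modified Metropolis chains}\label{sec:rapid}

We deduce Theorem~\ref{thm:rapid} from an explicit comparison with the switch
chain.

\begin{thm}\label{thm:compare}
Suppose that $d_n\geq3$, $|\Gnd|\geq2$ and $\lambda\geq1$, and put
$L=\lambda^\nu$. Let $\gamma_0$ be the spectral gap of the switch chain on
$\Gnd$, and let $\tau_0$ be its mixing time for $\varepsilon=1/4$. Then both
modified Metropolis chains satisfy
\[ \gamma\geq\frac{\gamma_0}{LM^8}\qquad\text{and}\qquad
   \tau(\varepsilon)\leq\Big\lceil 3LM^8\,\tau_0\,
   \log\frac{Ln^M}{\varepsilon}\Big\rceil . \]
\end{thm}

For $f:\Gnd\to\mathbb R$, let $S(f)$ be the sum of $(f(G)-f(H))^2$ over the
unordered pairs $\{G,H\}$ which differ by a switch. Let $S_\triangle(f)$ be the
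same sum over the pairs which differ by a \ds.

\begin{lem}\label{lem:count}
If $d_n\geq3$ then $S(f)\leq M^8S_\triangle(f)$ for every $f$.
\end{lem}

\begin{proof}
For each pair $\{G,H\}$ which differs by a switch, fix a shortest path of \ds es
between $G$ and $H$. It has at most five steps, by Theorem~\ref{thm:five}. By
the Cauchy--Schwarz inequality, $(f(G)-f(H))^2$ is at most five times the sum of
$(f(X)-f(Y))^2$ over its steps $\{X,Y\}$.

Now fix a step $\{X,Y\}$, and orient each path containing it so that $Y$ follows
$X$. Such a path of length $k$ is determined by the position of this step and by
the other $k-1$ steps, read outwards from $X$ and $Y$. Every graph in $\Gnd$
admits at most $2r\leq M^2/4$ switches, and a path determines its ends. So the
number of pairs $\{G,H\}$ whose path contains $\{X,Y\}$ is at most
\[ \sum_{k=1}^5 k\,(M^2/4)^{k-1}\ \leq\ 15\,(M^2/4)^4\ <\ M^8/5. \]
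Summing over all pairs $\{G,H\}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $N=|\Gnd|$, and let $\cE_0$ and $\Var_0$ denote the quantities
in~\eqref{eq:gap} for the switch chain. Thus $\cE_0(f)=S(f)/(3rN)$. Both
modified chains allow every \ds, and $1\leq W(G)\leq L$ for all $G$. So
\eqref{eq:balance} and Lemma~\ref{lem:count} give
\[ \cE(f)\ \geq\ \frac{S_\triangle(f)}{3rZ}\ \geq\ \frac{S(f)}{3rZM^8}\ =\
   \frac{N}{ZM^8}\,\cE_0(f). \]
Let $\bar f$ be the mean of $f$ under the uniform distribution. Then
\[ \Var_\pi(f)\ \leq\ \sum_{G\in\Gnd}\pi(G)\big(f(G)-\bar f\,\big)^2\ \leq\
   \frac{LN}{Z}\,\Var_0(f). \]
Dividing and using~\eqref{eq:gap}, we obtain $\gamma\geq\gamma_0/(LM^8)$.

Since $N\geq2$ we have $\tau_0\geq1$, and the lower bound in~\eqref{eq:mixing}
gives $1/\gamma_0\leq1+\tau_0/\log2\leq3\tau_0$. Hence
\[ 1/\gamma_*\leq\max\{1/\gamma,\,3/2\}\leq3LM^8\tau_0. \]
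A graph is determined by listing the neighbours of each vertex, so $N\leq n^M$
and $1/\pi_{\min}\leq Z\leq Ln^M$. The upper bound in~\eqref{eq:mixing}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rapid}]
Sequences with $|\Gnd|=1$ are trivial. As $d_n\geq3$ we have $M_2\geq2M$, so
$\mu(\dsq)>1$. For all large $n$ it follows that $\lambda\leq\log^\alpha n$, and
therefore
\[ L=\lambda^\nu\leq\exp\Big(\alpha\log\log n\cdot\frac{\log n}{\log\log n}\Big)
   =n^\alpha . \]
The smaller values of $n$ account for finitely many sequences, on which $L$ is
bounded. Also $M\leq n^2$, and $\tau_0$ is polynomially bounded by assumption.
So the bound in Theorem~\ref{thm:compare} is polynomial in $n$ and
$\log(1/\varepsilon)$.
\end{proof}

\begin{rem}
The count in Lemma~\ref{lem:count} is crude. For the paths of~\cite{CDG},
Lemma~3.1 of that paper gives the smaller bound $20d_1^2(2M+d_1^2)$, but any
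polynomial is enough for Theorem~\ref{thm:rapid}. Similarly, the assumption on
$\lambda\mu(\dsq)$ is used only to make $L$ polynomial in $n$. The theorem
therefore holds whenever $1\leq\lambda\leq(\log n)^{O(1)}$, with no condition on
$\mu(\dsq)$.
\end{rem}

\begin{rem}
The main theorem of the preprint~\cite{OpenAI} concerns the chain which gives
each switch probability $1/\big(12\binom n4\big)$. It states that the spectral
gap is at least $1/\big(24n^2\binom n4\big)$ whenever $|\Gnd|\geq2$. After
rescaling, this says that $\gamma_0\geq1/(6rn^2)$. Granting that result, the
hypothesis on the switch chain can be dropped from Theorem~\ref{thm:rapid}. None
of the proofs above depends on it.
\end{rem}

\end{document}
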